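\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[Amicable Hadamard Matrices from Seidel Matrices]{Amicable Hadamard Matrices from Complex Seidel Matrices Containing Fourth Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every odd positive integer $m$, amicable Hadamard matrices of order $2^tm$ exist for all sufficiently large $t$. A pair of such matrices amounts to a Seidel matrix with off-diagonal entries $\pm i$ and exactly two eigenvalues, together with a real symmetric Hadamard matrix that interchanges the two eigenspaces. We use Kronecker products to reduce the construction of such pairs to two identities for symmetric circulant matrices, and we solve these identities by a convexity argument and a congruence condition.
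\end{abstract}

\maketitle

\section{Introduction}

Hadamard matrices with symmetry connect design theory with the study of tournaments \cite{RB72} and of equiangular tight frames \cite{HP04}. Amicable Hadamard matrices, introduced by Seberry \cite{Wal71}, combine a skew and a symmetric Hadamard matrix of the same order, and they are a basic ingredient in constructions of orthogonal designs \cite{Seb17}. For ordinary Hadamard matrices, existence has long been settled up to a power of two: Seberry \cite{Seb76} showed that for every odd $m$ there is one of order $2^tm$, and the exponent has since been reduced several times (see, e.g., \cite{Cra95,AF26}). Much less is known in the amicable case, where the known orders come from finite fields and from product constructions.

Seberry \cite{Seb78} conjectured in 1978 that the same asymptotic statement holds for skew Hadamard matrices, which supply one half of an amicable pair. The recent survey \cite{SSH26} lists this conjecture as open (Problem~2) and reports results of Kline for $m=509203$ and for prime powers $m\equiv3,5\pmod 8$ and $m\equiv7\pmod{16}$. It also asks whether amicable Hadamard matrices exist in every order divisible by~$4$ (Problem~5). To our knowledge, no asymptotic existence theorem has been proved for them.

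In this paper we prove one. \emph{For every odd $m$ there are amicable Hadamard matrices of order $2^tm$ for all sufficiently large $t$} (Theorem~\ref{main}). Our setting resembles the one that Bodmann, Paulsen and Tomforde \cite{BPT09} studied for cube roots of unity. They restrict the entries of a Seidel matrix to roots of unity, turn the two-eigenvalue condition into equations and congruences for counting parameters, and produce large examples by Kronecker products. Skew Hadamard matrices correspond to the roots $\pm i$. The main new ingredient is a skew conference matrix of order $32$ that anticommutes with two commuting, linearly independent Hadamard matrices. It allows us to average arbitrarily many circulants inside one block of a Kronecker product.

The remainder of the introduction describes amicable pairs and reduces the problem to large primes. Section~2 constructs the matrices of $2$-power order that we need, and Section~3 uses them to form block matrices with prescribed squares. In Section~4 we derive sufficient conditions for a circulant to be a weighted sum of such squares. Section~5 assembles the amicable pairs.

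\subsection{Amicable Hadamard Matrices}

A \emph{Hadamard matrix} of order $n$ is a $\pm1$ matrix $T$ with $TT^{\mathsf T}=nI$. A \emph{skew conference matrix} is a skew-symmetric matrix $C$ with off-diagonal entries $\pm1$ and $C^2=-(n-1)I$; equivalently, $I+C$ is a skew Hadamard matrix. A skew Hadamard matrix $I+C$ and a symmetric Hadamard matrix $T$ are \emph{amicable} if $(I+C)T^{\mathsf T}=T(I+C)^{\mathsf T}$. This says exactly that $CT=-TC$.

\begin{definition}
We call $(C,T)$ an \emph{amicable pair} if $C$ is a skew conference matrix, $T$ is a symmetric Hadamard matrix, and $CT=-TC$.
\end{definition}

The following two constructions are classical (see \cite{Wal71,Seb17}).

\begin{proposition}\label{classical}
\begin{enumerate}
\item[(a)] If $(C_1,T_1)$ and $(C_2,T_2)$ are amicable pairs, then so is $(I\otimes C_2+C_1\otimes T_2,\ T_1\otimes T_2)$.
\item[(b)] If $q\equiv3\pmod4$ is a prime power, there is an amicable pair of order $q+1$.
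\end{enumerate}
\end{proposition}

\begin{proof}
In (a), the matrices $I\otimes C_2$, $C_1\otimes T_2$ and $T_1\otimes T_2$ anticommute in pairs, and the supports of the first two partition the off-diagonal positions. In (b), let $C$ be Paley's skew conference matrix, indexed by $\{\infty\}\cup\mathbb F_q$. The symmetric signed permutation matrix $P$ that sends $e_\infty$ to $-e_\infty$ and $e_x$ to $e_{-x}$ anticommutes with $C$, so we may take $T=P(I+C)$.
\end{proof}

By (a) it is enough to treat prime values of $m$. For small primes we use the following result, which rests on the primes found in computations for the Riesel problem.

\begin{theorem}[Cati and Pasechnik, Section on Riesel numbers in \cite{CP24}]\label{small}
For every odd $k<23669$, Paley's construction gives a skew Hadamard matrix of order $2^tk$ for some $t\ge2$. That is, $2^tk-1$ is a prime power for some $t\geq 2$.
\end{theorem}

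It is also shown in \cite{CP24} that Paley's construction gives no order $2^t\cdot509203$, so large primes require a different method.

\subsection{Seidel Matrices and Amicable Pairs}

A \emph{Seidel matrix} is a self-adjoint matrix with zero diagonal and unimodular entries elsewhere. By \cite[Theorem~3.3]{HP04}, a Seidel matrix $Q$ of order $n$ has exactly two eigenvalues if and only if $Q^2=(n-1)I+\mu Q$ for some real $\mu$, and these are the signature matrices of equiangular tight frames.

Suppose that the off-diagonal entries of $Q$ are $\pm i$, and write $Q=iC$. Then $Q^2$ is real, so $\mu=0$, and the condition says that $C$ is a skew conference matrix. As in \cite{BPT09}, the matrix encodes a directed graph, which is now a tournament. After switching to make the first row of $C$ constant, the remaining $n-1$ vertices form a doubly regular tournament \cite{RB72}. The relation $CT=-TC$ says that $T$ interchanges the two eigenspaces of $Q$. We work with the real matrix $C$ from now on.

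\section{Amicable pairs of order a power of two}

In this section we construct a decomposition of a skew conference matrix into anticommuting pieces, and then a special pair of order $32$. Let
$$
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Y=ZX,\quad H=Z+X,\quad H'=Z-X .
$$
The matrices $X,Y,Z$ anticommute in pairs, and so do $Y,H,H'$. Moreover $H'Y=H$, and $(Y,H)$ is an amicable pair of order $2$. A $\{0,\pm1\}$ matrix whose square is $\pm wI$ is said to have \emph{weight} $w$.

Part (a) of the next lemma is a form of Robinson's orthogonal design of type $(1,1,1,1,2,2,4,4,\dots)$ \cite{Rob77}.

\begin{lemma}\label{ladder}
Let $(C_j,T_j)$, $1\le j\le s$, be amicable pairs of orders $n_j$, where $s\ge2$ and the first and last pairs equal $(Y,H)$. Set
\begin{align*}
P&=Y\otimes I\otimes\dots\otimes I,\\
F_j&=Z\otimes I\otimes\dots\otimes I\otimes C_j\otimes T_{j+1}\otimes\dots\otimes T_s,\\
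G_j&=X\otimes T_1\otimes\dots\otimes T_{j-1}\otimes C_j\otimes I\otimes\dots\otimes I,\\
B&=Z\otimes H'\otimes T_2\otimes\dots\otimes T_s+X\otimes T_1\otimes\dots\otimes T_{s-1}\otimes H'.
\end{align*}
\begin{enumerate}
\item[(a)] The matrices $P,F_1,\dots,F_s,G_1,\dots,G_s$ are skew-symmetric and anticommute in pairs, and their supports partition the off-diagonal positions. The weights of $P$, $F_j$ and $G_j$ are $1$, $(n_j-1)n_{j+1}\cdots n_s$ and $n_1\cdots n_{j-1}(n_j-1)$.
\item[(b)] $B$ is a symmetric Hadamard matrix. It anticommutes with $P$, with $F_j$ for $j<s$, with $G_j$ for $j>1$, and with $F_s+G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the tensor factors $0,1,\dots,s$. In each factor the matrices that occur commute or anticommute, so it suffices to count the factors in which they anticommute. The count is three for $F_i$ and $G_j$ with $i<j$, and it is one for every other pair in (a). The support of $F_j$ consists of the pairs of indices that agree in coordinate $0$ and first differ in coordinate $j$. The support of $G_j$ consists of the pairs that differ in coordinate $0$ and last differ in coordinate $j$, and $P$ covers the pairs that differ in coordinate $0$ only. This proves (a).

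Let $B_1$ and $B_2$ be the two summands of $B$. They are symmetric, they anticommute, and their supports are complementary. Hence $B$ is a symmetric Hadamard matrix. The same count shows that $B_1$ commutes with $G_1$, that $B_2$ commutes with $F_s$, and that each anticommutes with all the other matrices in (a). Since $H'Y=H$,
$$
B_1G_1+B_2F_s=(ZX+XZ)\otimes T_1\otimes\dots\otimes T_s=0,
$$
so $B$ anticommutes with $F_s+G_1$.
\end{proof}

\begin{proposition}\label{order32}
There exist a skew conference matrix $S_0$ and symmetric Hadamard matrices $K_0,K_1,K_2$, all of order $32$, such that
\begin{enumerate}
\item[(a)] $S_0$ anticommutes with $K_0$ and with $K_1$;
\item[(b)] $K_0$ commutes with $K_1$ and with $K_2$;
\item[(c)] $K_1$ anticommutes with $K_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{ladder} to three copies of $(Y,H)$, and set
$$
C=P+(F_3+G_1)+(F_2+G_2)+(F_1-G_3).
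$$
Then $(C,B)$ is an amicable pair of order $16$. Let $\pi$ be the permutation matrix that exchanges the factors $1$ and $3$, and set
$$
B'=\pi\,(H\otimes H\otimes H'\otimes H).
$$
This is a symmetric Hadamard matrix. Conjugation by $H$ exchanges $X$ and $Z$ and negates $Y$, while conjugation by $H'$ negates $Y$ and $H$. Hence conjugation by $B'$ negates $P$ and exchanges $F_3$ with $-G_1$, $F_2$ with $-G_2$, and $F_1$ with $G_3$. Thus $B'$ anticommutes with $C$. We define
$$
S_0=I\otimes Y+C\otimes H,\qquad K_0=B\otimes H,\qquad K_1=B'\otimes H ,
$$
and (a) follows from Proposition~\ref{classical}(a).

To define $K_2$ we change basis. For $\epsilon=\pm1$, let $\R^2_\epsilon$ be the subspace of $\R^2\otimes\R^2$ with basis
$$
u_0^\epsilon=e_{00}+\epsilon e_{11},\qquad u_1^\epsilon=e_{01}-\epsilon e_{10}.
$$
The matrices $Z\otimes Z$, $X\otimes X$, $Z\otimes X$ and $X\otimes Z$ act on $\R^2_\epsilon$ as $Z$, $\epsilon Z$, $X$ and $-\epsilon X$. This gives the following actions.
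$$
\begin{array}{c|cccc}
\epsilon&H\otimes H&H'\otimes H&H\otimes H'&\text{exchange of factors}\\\hline
+&2Z&2X&-2X&Z\\
-&2X&2Z&2Z&I
\end{array}
$$
Use this basis, with sign $\epsilon$, in the factors $(1,3)$, and again, with sign $\eta$, in the factors $(0,2)$. For $\epsilon=+$, the matrix $B$ acts as $2X$ on the factors $(1,3)$ and as $H'\otimes H$ on the factors $(0,2)$. For $\epsilon=-$ it acts as $2Z$ and $H\otimes H$. On the four summands $\R^2_\epsilon\otimes\R^2_\eta\otimes\R^2$ of $\R^{32}$ we therefore obtain the first two columns below. The third column defines $K_2$.
$$
\begin{array}{cc|c|c|c}
\epsilon&\eta&K_0/4&K_1/4&K_2/4\\\hline
+&+&X\otimes X\otimes H&-I\otimes X\otimes H&Y\otimes Y\otimes H\\
+&-&X\otimes Z\otimes H&I\otimes Z\otimes H&Z\otimes X\otimes H\\
-&+&Z\otimes Z\otimes H&-X\otimes X\otimes H&Z\otimes I\otimes H\\
-&-&Z\otimes X\otimes H&X\otimes Z\otimes H&X\otimes I\otimes H'
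\end{array}
$$
Statements (b) and (c) can be read off each row. The new basis is orthogonal with vectors of equal length, so $K_2$ is symmetric and $K_2^2=32I$.

It remains to see that $K_2$ has entries $\pm1$ in the standard basis. For $x=(x_1,x_2)\in\Z_2^2$ write $u_x^{\epsilon\eta}=u^\epsilon_{x_1}\otimes u^\eta_{x_2}$. This vector has four entries $\pm1$, on a set $N_x$ that does not depend on $\epsilon$ and $\eta$, and the sets $N_x$ partition the $16$ coordinates. The row $(\epsilon,\eta)$ contributes to $K_2$ a sum
$$
\sum_x\pm\, u^{\epsilon\eta}_{x+v}(u_x^{\epsilon\eta})^{\mathsf T}\otimes(H\text{ or }H'),
$$
where $v=11,01,00,10$ for the four rows in turn. Hence each block $N_y\times N_x$ is filled exactly once.
\end{proof}

\begin{remark}
Building a Hadamard matrix from blocks of rank one, as we did for $K_2$, goes back to Kharaghani \cite{Kha85}. We claim no relation between $K_2$ and $S_0$. In the next section $K_2$ is multiplied only by circulants with row sum zero, and $S_0$ only by the all-ones matrix, so none is needed.
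\end{remark}

\section{Block matrices with prescribed squares}

In this section we use Proposition~\ref{order32} to average circulant matrices. Let $p=2h+1$ be an odd prime. We identify a real function $f$ on $\Z_p$ with the circulant matrix $(f(l-k))_{k,l}$, so that products are convolutions. We call $f$ \emph{even} if $f(-u)=f(u)$, and we write $\sigma(f)=\sum_uf(u)$ for its row sum. The all-ones matrix is $J$. For $k\in\Z_p$, let $c_k$ be the sum of the point masses at $k$ and $-k$. Thus $c_0=2I$ and $c_kc_l=c_{k+l}+c_{k-l}$.

\begin{definition}
A \emph{seed} is an even function $U$ with values in $\{0,\pm1\}$ such that $U(0)\neq0$ and the set $\Omega=\{1\le k\le h:U(k)=0\}$ has even size $\ell\ge4$. We write $\Gamma\subseteq\Z_p$ for the support of $U$, and we set
$$
\cD(U)=\Big\{\sum_{k\in\Omega}x_kc_k:\ x_k=\pm1,\ \sum_{k\in\Omega}x_k=0\Big\}.
$$
A function $\Lambda$ is \emph{attainable} from $U$ if
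$$
\Lambda=U^2+2^{-\kappa}(D_1^2+\dots+D_{2^\kappa}^2)
$$
for some $\kappa\geq0$ and some $D_j\in\cD(U)$, with repetitions allowed.
\end{definition}

If $D\in\cD(U)$, then $DJ=0$ and $\pm U\pm D$ has entries $\pm1$.

\begin{proposition}\label{blocks}
Let $\Lambda_1,\dots,\Lambda_r$ be attainable, possibly from different seeds. Then there exist an amicable pair $(S,T)$ whose order $W\geq2$ is a power of two, and symmetric $\pm1$ matrices $M_1,\dots,M_r$, each a $W\times W$ array of even circulants, such that
\begin{enumerate}
\item[(a)] $M_i^2=WI_W\otimes\Lambda_i$;
\item[(b)] the $M_i$ commute with each other and with $T\otimes I$;
\item[(c)] each $M_i$ anticommutes with $S\otimes J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We maintain an amicable pair $(S,T)$ of order $W$ and a list of symmetric $W\times W$ arrays of even circulants. The list contains $T\otimes I$, its members commute with each other and anticommute with $S\otimes J$, and each member has a square of the form $WI_W\otimes f$. We call $f$ the \emph{value} of the member. We begin with $(S,T)=(Y,H)$ and the list consisting of $T\otimes I$ and all the matrices $T\otimes D$, where $D$ occurs in some $\Lambda_i$.

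In one step we replace $(S,T)$ by $(I_{32}\otimes S+S_0\otimes T,\ K_0\otimes T)$ and each member $M$ by $K_0\otimes M$. Since $M$ commutes with $T\otimes J$, all the conditions and all the values are preserved. In the same step we add one new member, formed from the old data in one of two ways. Let $M$ and $M'$ be members whose blocks all lie in $\cD(U)$, with values $f$ and $f'$. The new member is
$$
N=\tfrac12(K_1+K_2)\otimes M+\tfrac12(K_1-K_2)\otimes M'
\quad\text{or}\quad
N'=K_1\otimes T\otimes U+K_2\otimes M .
$$
By Proposition~\ref{order32}(b), both commute with the other new members.

The matrices $\frac12(K_1\pm K_2)$ have complementary supports, anticommute, and have weight $16$. Hence the blocks of $N$ lie in $\cD(U)$, and $N$ has value $(f+f')/2$. Its products with the new $S\otimes J$ vanish, because $DJ=0$ for $D\in\cD(U)$.

The matrix $N'$ has entries $\pm1$. Its two summands anticommute, so its value is $U^2+f$. The first summand anticommutes with the new $S\otimes J$ by Proposition~\ref{order32}(a), and the products of the second summand with $S\otimes J$ vanish.

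Thus the conditions hold after either kind of step. For each $i$, we obtain $M_i$ by $2^\kappa-1$ steps of the first kind followed by one step of the second kind.
\end{proof}

\section{Equations for attainable functions}

Throughout this section $p\ge23669$ is prime, so that $\sqrt p>153.8$. Our aim is Theorem~\ref{solve}, which writes a nearly scalar circulant as a weighted sum of attainable functions. We first solve the problem with real coefficients, and then show that one congruence allows us to take the coefficients in the ring $\Z[\frac12]$ of \emph{dyadic} rationals.

For even $f$, let $\hat f(\xi)=\sum_uf(u)\cos(2\pi u\xi/p)$, and set
$$
\|f\|^2=\sum_uf(u)^2,\qquad \|f\|_*^2=\frac1p\sum_{\xi\ne0}\hat f(\xi)^2 .
$$
Let $\cV$ be the space of even functions $\rho$ with $\rho(0)=0$ and $\sigma(\rho)=0$. For $\rho\in\cV$ we have $\hat\rho(0)=0$ and $\sum_\xi\hat\rho(\xi)=0$, so
\begin{equation}\label{centre}
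\|\rho\|=\|\rho\|_*\le\|\rho+\lambda I\|_*\qquad\text{for all }\lambda\in\R .
\end{equation}
If $f$ is even with dyadic values, we set $\mu(f)=\sum_{u=1}^hu^2f(u)$, reduced modulo $p$. The first moment of an even function vanishes modulo $p$, and so $\mu(f^2)=2\sigma(f)\mu(f)$. In particular,
\begin{equation}\label{moment}
\mu(\Lambda)=\mu(U^2)=2\sigma(U)\mu(U)\qquad\text{if $\Lambda$ is attainable from $U$.}
\end{equation}

We begin by choosing seeds with small Fourier coefficients.

\begin{lemma}\label{seed}
For every odd $b$ with $1\le b\le2\sqrt p$ there is a seed $U$ with $\sigma(U)=b$, $|\Gamma|\le b+4$ and $\mu(U)\neq0$, such that
$$
\hat U(\xi)^2\le0.155\sqrt p\,(b+2)\quad(\xi\ne0),\qquad \|U^2\|_*\le2.13\,b+24 .
$$
\end{lemma}

\begin{proof}
Let $n$ be the one of $(b\pm1)/2$ with $n\equiv h\pmod 2$. If $n=0$, take $U=I+c_1-c_2$, for which $\mu(U)=-3$ and $\hat U(\xi)^2\le25$. Otherwise let $g$ be the sum of the $c_k$ over a uniformly random $n$-element subset of $\{1,\dots,h\}$, and let $U=g+(b-2n)I$.

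Fix $\xi\ne0$ and $j\le10$. By Hoeffding's comparison theorem \cite[Theorem~4]{Hoe63}, the expectation of a convex function of a sample sum does not decrease when we sample with replacement. Sampling $k$ from all of $\Z_p$ instead costs a factor of at most $(p/(p-1))^n<1.007$. For $k$ uniform on $\Z_p$, the odd moments of $2\cos(2\pi k\xi/p)$ of order less than $p$ vanish. The moment of order $2i<p$ is $\binom{2i}{i}\le(2i)!/i!$, and the latter is the corresponding moment of a centered Gaussian of variance $2$. Hence
$$
\E\,\hat g(\xi)^{2j}\le1.007\,(2j-1)!!\,(2n)^j .
$$
By Markov's inequality, the bounds
$$
\|g^2\|_*^2\le\tfrac43\cdot1.007\cdot3\,(2n)^2,\qquad
\sum_{\xi=1}^h\hat g(\xi)^{20}\le4.1\cdot1.007\cdot19!!\cdot h\,(2n)^{10}
$$
fail with probabilities at most $0.75$ and $0.244$. The squares of $1,\dots,h$ are distinct modulo $p$, so conditioning on all but one element shows that $\mu(U)=0$ has probability at most $1/(h-n+1)<0.001$. Thus some choice satisfies both bounds and has $\mu(U)\ne0$. For this choice,
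$$
\|g^2\|_*\le2.01\cdot2n,\qquad \hat g(\xi)^2\le8.19\,p^{1/10}\cdot2n\le0.146\sqrt p\cdot2n\quad(\xi\neq0),
$$
where we used $p^{2/5}>56.1$. The lemma follows from $2n\le b+1$ and $\hat U^2\le1.05\,\hat g^2+21$.
\end{proof}

In the next three lemmas, $U$ is a seed with $\sigma(U)=b$ and $|\Gamma|\le b+4\le2\sqrt p+4$. Then $(|\Gamma|+1)^2\le4.14\,p$ and $\ell-2\ge0.49\,p$. Let $\cK(U)$ be the convex hull of the functions $U^2+D^2$ with $D\in\cD(U)$. It lies in the affine space of even functions $f$ with $f(0)=p$ and $\sigma(f)=b^2$. This space is a translate of $\cV$, and interiors are taken relative to it.

Let $\bar\Lambda_U$ be the average of $U^2+D^2$ over all $D\in\cD(U)$. For $k\ne l$ the average of $x_kx_l$ is $-1/(\ell-1)$, so
$$
\bar\Lambda_U=U^2+\sum_{k\in\Omega}c_k^2+\frac1{\ell-1}\Big(\sum_{k\in\Omega}c_k^2-\Big(\sum_{k\in\Omega}c_k\Big)^2\Big).
$$
At $\xi\ne0$, the transforms of $\sum_\Omega c_k$ and $\sum_\Omega c_k^2$ are $-\hat1_\Gamma(\xi)$ and $p-|\Gamma|-\hat1_\Gamma(2\xi)$. Therefore
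\begin{equation}\label{mean}
\big|\hat{\bar\Lambda}_U(\xi)-p-\hat U(\xi)^2+|\Gamma|+\hat1_\Gamma(2\xi)\big|\le\frac{\max\{p,|\Gamma|^2\}}{\ell-1}\le9 .
\end{equation}

To move away from $\bar\Lambda_U$ we change the covariances of the $x_k$. For $\rho\in\cV$ define the $\Omega\times\Omega$ matrix
$$
E_U(\rho)_{kl}=\frac{\rho(k-l)+\rho(k+l)}p .
$$
This is the compression of convolution by $\rho/p$ to the even functions that vanish on $\Gamma$, so
\begin{equation}\label{opnorm}
\|E_U(\rho)\|_\op\le\max_\xi|\hat\rho(\xi)|/p .
\end{equation}
Let $\tilde E_U(\rho)$ be the orthogonal projection of $E_U(\rho)$, in the Frobenius norm $\|\cdot\|_F$, onto the symmetric matrices with zero diagonal and zero row sums. Off the diagonal, $E_U(\rho)-\tilde E_U(\rho)$ has entries of the form $y_k+y_l$. We define a linear map $\cL_U:\cV\to\cV$ by
$$
\cL_U\rho=\sum_{k,l\in\Omega}\tilde E_U(\rho)_{kl}\,c_kc_l .
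$$

\begin{lemma}\label{operator}
We have $\|E_U(\rho)\|_F\le\|\rho\|/\sqrt{2p}$. The map $\cL_U$ is self-adjoint, and its eigenvalues lie between $1-(4b+35)/p$ and $1$.
\end{lemma}

\begin{proof}
Since $\langle\rho',c_kc_l\rangle=2pE_U(\rho')_{kl}$, we have
$$
\langle\rho',\cL_U\rho\rangle=2p\,\langle\tilde E_U(\rho'),\tilde E_U(\rho)\rangle_F .
$$
So $\cL_U$ is self-adjoint, and we must estimate $2p\|\tilde E_U(\rho)\|_F^2$. Assume that $\|\rho\|=1$. The sum of $(\rho(k-l)+\rho(k+l))^2$ over $\Z_p\times\Z_p$ is $2p$, and the sum over any one row or column is at most $4$. The sum over $k,l\notin\Gamma$ is $4p^2\|E_U(\rho)\|_F^2$. Hence
$$
1-4|\Gamma|/p\le2p\|E_U(\rho)\|_F^2\le1 .
$$

Deleting the diagonal entries $\rho(2k)/p$ decreases the middle quantity by at most $1/p$. The remaining matrix has row sums
$$
r_k=-\frac1p\Big(\rho(2k)+\sum_{l\in\Gamma}\rho(k+l)\Big).
$$
This expression is even in $k$, so $\sum_{k\in\Omega}r_k^2\le(|\Gamma|+1)^2/(2p^2)$. The part still to be removed has off-diagonal entries $y_k+y_l$, where $r_k=(\ell-2)y_k+\sum_ly_l$. Its squared norm is $2\sum y_kr_k\le2\sum r_k^2/(\ell-2)$. This decreases our quantity by at most
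$$
\frac{2(|\Gamma|+1)^2}{p(\ell-2)}\le\frac{17}p .
$$
The total loss is at most $(4|\Gamma|+18)/p\le(4b+35)/p$.
\end{proof}

The next proof uses the sine transform of Krivine \cite{Kri79} to obtain random signs with prescribed correlations.

\begin{lemma}\label{realize}
If $\rho\in\cV$ and $2\|E_U(\rho)\|_\op+3\sqrt2\,\|\rho\|/p<\frac12$, then $\bar\Lambda_U+\cL_U\rho$ is an interior point of $\cK(U)$.
\end{lemma}

\begin{proof}
The hypothesis is an open condition and $\cL_U$ is invertible, so it suffices to prove that the point belongs to $\cK(U)$. Write $E=E_U(\rho)$ and $\tilde E=\tilde E_U(\rho)$.

Choose a uniformly random partition of $\Omega$ into ordered pairs $(k_i,l_i)$, and let $q_i=e_{k_i}-e_{l_i}$. The matrix $(q_i^{\mathsf T}Eq_j)_{ij}$ has norm at most $2\|E\|_\op$. Its diagonal entries have absolute value at most $6\max_u|\rho(u)|/p\le3\sqrt2\|\rho\|/p$. So the matrix $N$ defined by
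$$
N_{ii}=0,\qquad N_{ij}=\frac{\ell-3}{\ell-2}\,q_i^{\mathsf T}Eq_j=\frac{\ell-3}{\ell-2}\,q_i^{\mathsf T}\tilde Eq_j\quad(i\neq j)
$$
has norm less than $\frac12$. The operator norm is submultiplicative for the entrywise product, so the matrix $(\sin(\pi N_{ij}/2))_{ij}$ has norm at most $\sinh(\pi/4)<1$. Adding $I$ to it therefore gives the covariance matrix of a centered Gaussian vector. Let $\epsilon_i$ be the signs of the coordinates of this vector. The signs of two standard Gaussians with correlation $\theta$ have correlation $\frac2\pi\arcsin\theta$, so $\E\,\epsilon_i\epsilon_j=N_{ij}$ for $i\ne j$.

Set $x_{k_i}=\epsilon_i$ and $x_{l_i}=-\epsilon_i$, so that $D=\sum x_kc_k\in\cD(U)$. Distinct elements $k,k'\in\Omega$ are paired with each other with probability $1/(\ell-1)$. Otherwise their mates $l,l'$ are uniformly distributed distinct elements of $\Omega\setminus\{k,k'\}$. Because $\tilde E$ has zero diagonal and zero row sums, in that case
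\begin{align*}
\E\big(\tilde E_{kk'}-\tilde E_{kl'}-\tilde E_{lk'}+\tilde E_{ll'}\big)
&=\Big(1+\frac2{\ell-2}+\frac2{(\ell-2)(\ell-3)}\Big)\tilde E_{kk'}\\
&=\frac{\ell-1}{\ell-3}\,\tilde E_{kk'} .
\end{align*}
It follows that $\E\,x_kx_{k'}=-1/(\ell-1)+\tilde E_{kk'}$, and so $\E(U^2+D^2)=\bar\Lambda_U+\cL_U\rho$.
\end{proof}

We now show that \eqref{moment} is the only arithmetic restriction.

\begin{lemma}\label{lattice}
If $\Lambda$ is an interior point of $\cK(U)$ with dyadic values and $\mu(\Lambda)=\mu(U^2)$, then $\Lambda$ is attainable from $U$.
\end{lemma}

\begin{proof}
Let $\cS$ be the $\Z[\frac12]$-module generated by the differences $D^2-D'^2$ with $D,D'\in\cD(U)$. Let $k,l,k',l'\in\Omega$ be distinct. Consider the four elements $D_0+\epsilon(c_k-c_l)+\epsilon'(c_{k'}-c_{l'})$ of $\cD(U)$, where $D_0$ is fixed and $\epsilon,\epsilon'=\pm1$. Summing their squares with the signs $\epsilon\epsilon'$ shows that $(c_k-c_l)(c_{k'}-c_{l'})\in\cS$.

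For $d\ne0$ let $\tau_d=2I-c_d$. If $k=(v+u-d)/2$ and $l=(v-u-d)/2$ in $\Z_p$, then
$$
(c_k-c_{k+d})(c_l-c_{l+d})=\tau_d\,(c_u-c_v).
$$
Fix $u\notin\{0,\pm d\}$. The four residues $k,k+d,l,l+d$ are distinct up to sign unless $v\in\{0,\pm d,\pm u\}$, and they avoid $\Gamma$ for all but $4|\Gamma|$ values of $v$. Since $8|\Gamma|+10<p$, any two such values of $u$ have a common admissible $v$. Hence
\begin{equation}\label{tau}
\tau_d\,(c_u-c_{u'})\in\cS\qquad\text{whenever }u,u'\notin\{0,\pm d\}.
\end{equation}

We claim that $\cS$ contains every $f\in\cV$ with dyadic values and $\mu(f)=0$. We have $f=-\sum_{u=1}^hf(u)\tau_u$. Moreover $\tau_u=\tau_1\phi_u$, where $\phi_u$ is the autocorrelation of an interval of length $u$; it is even and integral with $\sigma(\phi_u)=u^2$. Thus $f=\tau_1g$, where $g$ is even and dyadic and $\sigma(g)\equiv0\pmod p$. Since $\tau_1J=0$, we may subtract a dyadic multiple of $J$ and assume that $\sigma(g)=0$. The equation $f(0)=0$ gives $g(0)=g(1)$. By \eqref{tau}, the module $\cS$ contains $\tau_2(c_1-c_5)=\tau_1g_0$, where
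$$
g_0=(2I+c_1)(c_1-c_5),\qquad g_0(0)=g_0(1)=2,\qquad\sigma(g_0)=0 .
$$
Now $g-\frac12g(0)g_0$ has row sum zero and vanishes at $0$ and $\pm1$. So it is a dyadic combination of the functions $c_u-c_2$ with $2\leq u\le h$, and the claim follows from \eqref{tau} with $d=1$.

Apply the claim to $\Lambda-U^2-D^2$ for one $D\in\cD(U)$. It gives dyadic numbers $\nu_D$ with sum $1$ such that $\Lambda=U^2+\sum_D\nu_DD^2$. Since $\Lambda$ is an interior point, the same equations have a real solution with all $\nu_D>0$. The corresponding homogeneous system has integer coefficients, so its dyadic solutions are dense among its real solutions. Hence there is a solution that is both dyadic and positive.
\end{proof}

\begin{theorem}\label{solve}
Let $r\ge3$, and let $w_1,\dots,w_r$ be powers of $\frac12$ whose sum $w$ lies in $[\frac12,1]$. Let $b_1,\dots,b_r$ be odd integers with $1\le b_i\le2\sqrt p$ and $\sum w_ib_i^2\le wp$. Suppose that $\Theta$ is even, has dyadic values, and satisfies
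$$
\Theta(0)=wp,\qquad\sigma(\Theta)=\sum_iw_ib_i^2,\qquad|\hat\Theta(\xi)-wp|\le2\quad(\xi\ne0).
$$
Then $\Theta=\sum_iw_i\Lambda_i$ for some attainable $\Lambda_1,\dots,\Lambda_r$.
\end{theorem}

\begin{proof}
Choose seeds $U_i$ with row sums $b_i$ by Lemma~\ref{seed}. Replacing $U_i(u)$ by $U_i(u/d_i)$ with $d_i\ne0$ preserves the conclusions of that lemma and multiplies $\mu(U_i^2)\ne0$ by $d_i^2$. We choose the $d_i$ so that
\begin{equation}\label{congruence}
\sum_iw_i\,\mu(U_i^2)=\mu(\Theta).
\end{equation}
To do so, first choose $d_3,\dots,d_r$ so that what remains is an equation $\alpha_1d_1^2+\alpha_2d_2^2=\alpha_0$ with all $\alpha_j\ne0$. Such an equation has at least $p-1$ solutions in $\Z_p^2$, and at most four of them have a zero coordinate.

Write $\av$ for the average over $i$ with weights $w_i/w$. Then $\av b_i\le\sqrt p$ by the Cauchy--Schwarz inequality. Set
$$
\rho=\Theta/w-\av\bar\Lambda_{U_i}\in\cV .
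$$
By \eqref{mean} and Lemma~\ref{seed},
$$
\max_\xi|\hat\rho(\xi)|\le\max\big\{0.155\sqrt p\,(\sqrt p+2),\ 2(\sqrt p+4)\big\}+13\le0.158\,p .
$$
Using also \eqref{centre} and $\|1_{\Gamma}\|_*^2\le|\Gamma|$, we find
$$
\|\rho\|\le2.13\sqrt p+24+(\sqrt p+4)^{1/2}+13\le2.5\sqrt p .
$$
By Lemma~\ref{operator}, the self-adjoint map $\cL=\av\cL_{U_i}$ has its eigenvalues between $1-(4\sqrt p+35)/p>0.972$ and $1$. Hence $\rho'=\cL^{-1}\rho$ satisfies $\|\rho'-\rho\|\le0.073\sqrt p$. Now \eqref{opnorm} and Lemma~\ref{operator} give, for every $i$,
$$
2\|E_{U_i}(\rho')\|_\op+\frac{3\sqrt2\,\|\rho'\|}p\le2\Big(0.158+\frac{0.073}{\sqrt2}\Big)+\frac{3\sqrt2\cdot2.58}{153.8}<\frac12 .
$$
By Lemma~\ref{realize}, the function $\Lambda_i^*=\bar\Lambda_{U_i}+\cL_{U_i}\rho'$ is an interior point of $\cK(U_i)$. By construction, $\sum w_i\Lambda_i^*=\Theta$.

The functions attainable from $U_i$ are dense in $\cK(U_i)$. For $i\ge2$, choose such a function $\Lambda_i$ so close to $\Lambda_i^*$ that
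$$
\Lambda_1=w_1^{-1}\Big(\Theta-\sum_{i\ge2}w_i\Lambda_i\Big)
$$
is an interior point of $\cK(U_1)$. It has dyadic values, and $\mu(\Lambda_1)=\mu(U_1^2)$ by \eqref{moment} and \eqref{congruence}. So $\Lambda_1$ is attainable by Lemma~\ref{lattice}.
\end{proof}

\section{Amicable pairs with prescribed odd part}

\subsection{Two identities}

We keep the assumption that $p\ge23669$ is prime. One identity will give the symmetric matrix and the other the skew-symmetric matrix.

\begin{proposition}\label{first}
There are attainable $\Lambda_1',\Lambda_2',\Lambda_3'$ with $\Lambda_1'+\Lambda_2'+2\Lambda_3'=4pI$.
\end{proposition}

\begin{proof}
By the three squares theorem, $2p=x^2+y^2+z^2$, and reduction modulo $4$ shows that we may take $x$ even and $y,z$ odd. Then $4p=(x+y)^2+(x-y)^2+2z^2$. Apply Theorem~\ref{solve} with $\Theta=pI$, weights $\frac14,\frac14,\frac12$, and row sums $|x+y|$, $|x-y|$, $|z|$.
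\end{proof}

The diagonal blocks of the skew-symmetric matrix will be copies of the tournament matrix $A$ given by $A(0)=0$ and $A(u)=(-1)^{u-1}$ for $1\le u<p$. Let $\beta$ be the even function with $\beta(u)=(-1)^u$ for $|u|\le h$. Then $(I+A)(u)=(-1)^h\beta(u+h)$, and so
\begin{equation}\label{beta}
I-A^2=(I+A)(I+A)^{\mathsf T}=\beta^2 .
\end{equation}
To adjust row sums we use $J$ and $J-2I$, as in \cite{Seb76}. Fix an integer $a$ with $2^a\ge p^2$, and set
$$
\nu=\lceil2^{a+1}/(p+1)\rceil,\qquad x=(p+1)\nu-2^{a+1},\qquad y=4\nu-x-1 .
$$
Then $0\le x\le p$ and $0\le y<4\nu<2^{a-1}$, and
\begin{equation}\label{seberry}
(p-3)x+(p+1)(y+1)=2^{a+3}.
\end{equation}
Take two copies of the list $1,2,\dots,2^{a-1}$. Delete from the first copy the terms of the binary expansion of $x$, and from the second copy those of $y$. Let $v_1,\dots,v_r$ be the remaining terms, together with $2^{a+1}$ and $2^{a+2}$. Then $r\ge4$ and $\sum v_i=2^{a+3}-1-4\nu$.

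\begin{proposition}\label{second}
There are attainable $\Lambda_1,\dots,\Lambda_r$ with
$$
\beta^2+x(J-2I)^2+(y+1)J^2+\sum_iv_i\Lambda_i=2^{a+3}pI .
$$
\end{proposition}

\begin{proof}
Let $w_i=2^{-a-3}v_i$ and $b_i=1$, so that $\frac34\le w\le1$, and let
$$
\Theta=pI-2^{-a-3}\big(\beta^2+x(J-2I)^2+(y+1)J^2\big).
$$
Then $\Theta(0)=wp$. Since $\sigma(\beta)=\pm1$, multiplying \eqref{seberry} by $p-1$ shows that $\sigma(\Theta)=w$. For $\xi\ne0$ we have
$$
\hat\Theta(\xi)-wp=2^{-a-3}\big(p(1+4\nu)-\hat\beta(\xi)^2-4x\big).
$$
This lies in $[-1,2]$, because $4\nu\le2^{a+3}/(p+1)+4$, $\hat\beta(\xi)^2\le p^2$ and $2^a\ge p^2$. So Theorem~\ref{solve} applies.
\end{proof}

\subsection{Creating the amicable pairs}

\begin{theorem}\label{prime}
For every prime $p\ge23669$ there is an amicable pair of order $2^tp$ for some $t$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{blocks} to all the functions $\Lambda_i$ and $\Lambda_i'$ of Propositions~\ref{first} and~\ref{second} at once. We obtain an amicable pair $(S,T)$ of order $W=2^\gamma$ and matrices $M_1,\dots,M_r,M_1',M_2',M_3'$. Next apply Lemma~\ref{ladder} to the list consisting of $a+\gamma$ copies of $(Y,H)$, then $(S,T)$, then $a$ more copies of $(Y,H)$. Thus $(S,T)$ occupies position $q=a+\gamma+1$, and $s=q+a$. Put $L=a+2\gamma$. The Hadamard matrix $B$ has order $2^{L+a+1}$.

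We prefix a factor of order $4$. The five matrices
$$
I\otimes Y,\quad Y\otimes H,\quad E_1=\begin{pmatrix}Z&0\\0&-X\end{pmatrix},\quad E_2=\begin{pmatrix}X&0\\0&-Z\end{pmatrix},\quad E_3=X\otimes H
$$
anticommute in pairs; this is easily checked from $E_1+E_2=Z\otimes H$ and $E_1-E_2=I\otimes H'$. The first two are skew-symmetric, and their supports partition the off-diagonal positions. The last three are symmetric, and their supports partition all positions.

Consider the matrices of order $2^t$, with $t=L+a+3$, in the first column of Table~1. There $P$, $F_j$ and $G_j$ stand for their Kronecker products with $I_4$. By Lemma~\ref{ladder}, the matrices above the horizontal rule are skew-symmetric and their supports partition the off-diagonal positions. Those below the rule are symmetric and their supports partition all positions. Any two matrices in the table anticommute, provided that $F_s+G_1$ is counted as a single matrix.

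\begin{table}[ht]
\caption{Substitutions in the factor of order $W$.}
\small
\begin{tabular}{|l|c|l|l|}
\hline
\textbf{Matrices}&\textbf{Factor}&\textbf{Replaced by}&\textbf{Total weight}\\
\hline\hline
$P,\ G_2,\dots,G_{q-1}$&$I_W$&$I_W\otimes\beta$&$2^{a+\gamma}-1$\\
$F_{a+1},\dots,F_{q-1}$&$T$&$T\otimes\beta$&$2^L-2^{a+\gamma}$\\
$F_{q+1},\dots,F_{s-1},\ F_s+G_1$&$I_W$&$I_W\otimes J$&$2^a$\\
$F_q,\ G_q$&$S$&$S\otimes J$&$2^L-2^a$\\
$F_1,\dots,F_a$&$T$&$T\otimes(J-2I)$ or $M_i$&$2^L(2^a-1)$\\
$G_{q+1},\dots,G_s$&$T$&$T\otimes J$ or $M_i$&$2^L(2^a-1)$\\
$I\otimes Y\otimes B,\ \ Y\otimes H\otimes B$&$T$&$M_i$&$2^L(2^{a+1}+2^{a+2})$\\
\hline
$E_i\otimes B\quad(i=1,2,3)$&$T$&$M_i'$&$2^t$\\
\hline
\end{tabular}
\end{table}

Each of these matrices has $I_W$, $S$ or $T$ as its tensor factor in position $q$. Move this factor to the end, and replace it by the matrix of order $Wp$ in the third column. Rows five to seven need a further word. The individual weights in row five are $2^L$ times $1,2,\dots,2^{a-1}$, and the same holds in row six. We use $T\otimes(J-2I)$ in row five for the terms of the binary expansion of $x$, and $T\otimes J$ in row six for those of $y$. The other matrices in rows five to seven have the weights $2^Lv_1,\dots,2^Lv_r$, and we use $M_i$ for the one of weight $2^Lv_i$.

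By Proposition~\ref{blocks}, the replacements obey the same relations as $I_W$, $S$ and $T$. Indeed, those for $I_W$ commute with all the others, those for $T$ commute with each other, and those for $T$ anticommute with $S\otimes J$. The substitution also preserves symmetry and skew-symmetry. So the new matrices still anticommute in pairs. Let $V$ be the sum of the new matrices above the rule, and let $V'$ be the sum of those below it. Both are $2^t\times2^t$ arrays of even circulants. The matrix $V$ is skew-symmetric, its diagonal blocks are zero, and its other entries are $\pm1$. The matrix $V'$ is symmetric with entries $\pm1$, and $VV'=-V'V$. Adding the squares of the summands and using Propositions~\ref{first} and~\ref{second}, we obtain
\begin{align*}
V'^2&=I\otimes2^{t-2}(\Lambda_1'+\Lambda_2'+2\Lambda_3')=2^tp\,I,\\
-V^2&=I\otimes\Big((2^L-1)\beta^2+2^L\Big(x(J-2I)^2+(y+1)J^2+\sum_iv_i\Lambda_i\Big)\Big)\\
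&=I\otimes(2^tp\,I-\beta^2).
\end{align*}

Finally, as in the array of Goethals and Seidel \cite{GS70}, let $R$ be the permutation matrix of $u\mapsto-u$ on $\Z_p$. It commutes with even circulants and anticommutes with $A$. Set
$$
C=I\otimes A+V(I\otimes R),\qquad T'=V'(I\otimes R).
$$
Then $C$ is skew-symmetric with off-diagonal entries $\pm1$, and $T'$ is symmetric with entries $\pm1$. The three matrices $I\otimes A$, $V(I\otimes R)$ and $T'$ anticommute in pairs. Hence $CT'=-T'C$ and $T'^2=2^tp\,I$, while \eqref{beta} gives
$$
C^2=I\otimes A^2+V^2=-(2^tp-1)I .
$$
Thus $(C,T')$ is an amicable pair of order $2^tp$.
\end{proof}

\begin{theorem}\label{main}
For every odd positive integer $m$ there is an integer $t_0$ such that amicable Hadamard matrices of order $2^tm$ exist for all $t\ge t_0$.
\end{theorem}

\begin{proof}
For each odd prime $p$ there is an amicable pair of order $2^tp$ for some $t$. This follows from Theorem~\ref{small} and Proposition~\ref{classical}(b) if $p<23669$, and from Theorem~\ref{prime} otherwise. Proposition~\ref{classical}(a) combines these pairs, one for each prime factor of $m$ counted with multiplicity, with any number of copies of $(Y,H)$.
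\end{proof}

\begin{remark}
In the language of Section~1.2, for $n=2^tm$ with $t\ge t_0$ there is an $n\times n$ Seidel matrix with off-diagonal entries $\pm i$ and exactly two eigenvalues, whose eigenspaces are interchanged by a real symmetric Hadamard matrix. Forgetting the symmetric matrix, we recover the statement conjectured in \cite{Seb78}.
\end{remark}

\begin{remark}
We have given no bound for $t_0$. In Theorem~\ref{prime} the exponent depends on the denominators in Lemma~\ref{lattice}, which we have not estimated. We do not know whether $t_0=O(\log m)$ is possible for amicable Hadamard matrices, and the question whether they exist in every order divisible by $4$ remains open.
\end{remark}

\end{document}
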